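\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}
\newtheorem{Known}{Theorem}
\renewcommand{\theKnown}{\Alph{Known}}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\F}{\mathfrak F}
\newcommand{\G}{\mathfrak G}
\newcommand{\fL}{\mathfrak L}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\HH}{\mathcal H}
\newcommand{\T}{\mathcal T}
\newcommand{\pr}[1]{{}_{(#1)}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Exp}{Exp}

\title{Hall bases of free vertex and conformal algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

This paper is about linear bases of vertex algebras whose only relations are
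those of locality. A set $\B$ and a symmetric function $N:\B\times\B\to\Z$
determine a free vertex algebra $\F=\F_N(\B)$, in which $a\pr n b=0$ for
$a,b\in\B$ and $n\ge N(a,b)$. These algebras go back to Borcherds \cite{bor}.
Roitman found a basis of $\F$, first for constant $N$ \cite{R1} and then for
every $N$ \cite{R2}, and embedded $\F$ into a lattice vertex algebra. Milas and
Penn \cite{MP} obtained such bases for principal subalgebras of lattice vertex
algebras, and Kawasetsu \cite{Kaw} extended them to generalized vertex algebras.

All these bases are written in the original generators. They exhibit neither
strong generators of $\F$ nor the conformal subalgebra $\fL$ generated by $\B$.
For $N\ge0$ this subalgebra is the free Lie conformal algebra, so what is missing
is the counterpart of the Hall basis of a free Lie algebra \cite{MH} and of the
resulting Poincar\'e--Birkhoff--Witt (PBW) basis of a free associative algebra.
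For constant $N$, a basis of the coefficient algebra of $\fL$ is given in
\cite{R1}. Dotsenko and Mozgovoy \cite{DM} proved that $\fL$ is a free
$\Bbbk[D]$-module whose graded ranks are the refined Donaldson--Thomas invariants
of a symmetric quiver. As far as we know, no explicit basis of $\fL$ has been
found, even for one generator.

We construct, for arbitrary $\B$ and $N$, an explicit set $\HH$ of conformal
monomials, which we call Hall words, and a chain of bases of $\F$. The chain
begins with the basis of \cite{R2} and ends with a basis of normally ordered
monomials in the derivatives of Hall words. If $N(a,b)\ge-\delta_{a,b}$, the last
basis is a PBW basis and $\HH$ is a $\Bbbk[D]$-basis of $\fL$. This gives a basis
of every free Lie conformal superalgebra, whatever the locality function and the
parities of the generators. The inequality cannot be weakened: outside this range
$\F$ is not freely generated.

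It follows that each coefficient of a refined Donaldson--Thomas invariant of a
symmetric quiver is a number of Hall words. Efimov \cite{Ef} proved that these
coefficients are non-negative, and the question of what they count is raised in
\cite{Re2}. Earlier counting formulas give the value at $q=1$ for quivers with a
loop at every vertex \cite{RRT}, or the product of the invariant with a
$q$-integer for quivers with one vertex \cite{Re1}. We also get a counting formula
for the coefficients of the Kac polynomials of quivers with a loop at every vertex.

The method is modelled on Lazard elimination, see \cite{Reu}. We lower one order
of locality at a time and compensate by adding new generators. For two distinct
generators this is, on the level of characters, the linking identity of Ekholm,
Kucharski and Longhi \cite{EKL}. Dotsenko, Feigin, Kucharski and Reineke
\cite{DFKR} lifted it to a filtration of commutative algebras, and our argument
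for this step is an adaptation of theirs. Iterating steps of this kind alone, as
in \cite{JKLNS,DFKR}, ends at quivers with one vertex and many loops, where the
problem remains. To lower the locality of a generator with itself we use the
quasi-particles of Feigin and Stoyanovsky \cite{FS} and Georgiev \cite{Geo}. The
new point is that these too give an elimination step for free vertex algebras,
and that the two steps together lead from any free vertex algebra to a
commutative one.

\subsubsection*{Organization of the manuscript}
In \S\ref{sec:def} and \S\ref{sec:free} we fix terminology and state the two
theorems of \cite{R2} on which we rely. Hall words are defined in
\S\ref{sec:hall}, where we state the main result, Theorem~\ref{thm:main}. In
\S\ref{sec:conf} we deduce Theorem~\ref{thm:conf} on free conformal superalgebras,
and in \S\ref{sec:DT} we apply it to quivers. In \S\ref{sec:mixed} we show that
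Theorem~\ref{thm:conf} does not extend to other locality bounds, and explain why
no similar description of minimal strong generators should be expected there.
Theorem~\ref{thm:main} is proved in \S\ref{sec:elim} and \S\ref{sec:iter}.

\subsubsection*{Notations}
The ground field $\Bbbk$ has characteristic $0$. We write $\Z_+=\{0,1,2,\dots\}$,
$D^{(j)}=D^j/j!$ and $(q)_n=(1-q)\cdots(1-q^n)$. For
$\lambda=\sum\lambda_aa\in\Z_+[\B]$ we put $(q)_\lambda=\prod_a(q)_{\lambda_a}$
and call $|\lambda|=\sum\lambda_a$ the length of $\lambda$. The parity of $u$ is
$p(u)\in\{0,1\}$.

\section{Vertex and conformal algebras}\label{sec:def}

All algebras are superalgebras; see \cite{Kac} for the axioms. A vertex algebra
has products $u\pr nv$, $n\in\Z$, a vacuum $\one$ and a derivation
$Du=u\pr{-2}\one$. We write $u(n)$ for the operator $v\mapsto u\pr nv$, so that
$(D^{(j)}u)(-1)=u(-j-1)$. We shall use the quasisymmetry identity
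\begin{equation}\label{qs}
u\pr nv=-(-1)^{p(u)p(v)}\sum_{i\ge0}(-1)^{n+i}D^{(i)}\big(v\pr{n+i}u\big).
\end{equation}
A \emph{vertex monomial} in a set $\C$ is a formal expression built from the
elements of $\C$ and $\one$ by means of the products. A subset $S$ of a vertex
algebra \emph{strongly generates} it if the elements
$s_1(m_1)\cdots s_k(m_k)\one$ with $s_i\in S$ and all $m_i<0$ span it.

By a \emph{conformal algebra} we mean a Lie conformal superalgebra; it has only
$D$ and the products with $n\ge0$. A conformal algebra $\fL$ embeds into its
universal enveloping vertex algebra $U(\fL)$, and the PBW theorem holds \cite{BK}:
if $(e_i)$ is an ordered homogeneous basis of $\fL$, then the elements
$e_{i_1}(-1)\cdots e_{i_k}(-1)\one$, with $i_1\le\dots\le i_k$ and no odd $e_i$
repeated, form a basis of $U(\fL)$.

\section{Free vertex algebras}\label{sec:free}

Let $\B$ be a linearly ordered set and $N:\B\times\B\to\Z$ a symmetric function,
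which we extend bilinearly to $\Z[\B]$. The free vertex algebra $\F=\F_N(\B)$ is
universal among vertex algebras generated by elements $a\in\B$ of parity
$p(a)\equiv N(a,a)\bmod2$ such that $a\pr nb=0$ for $n\ge N(a,b)$. It is graded by
weights $\lambda\in\Z_+[\B]$, and by degrees, with
\[
\deg a=-\tfrac12N(a,a),\qquad \deg u\pr nv=\deg u+\deg v-n-1.
\]
Let $\T_N(\B)$ be the set of vertex monomials
\begin{equation}\label{T}
a_1(m_1)\cdots a_k(m_k)\one,\qquad m_i=\sum_{j>i}N(a_i,a_j)-1-n_i,
\end{equation}
where $k\ge0$, $a_i\in\B$, $n_1\ge\dots\ge n_k\ge0$, and $a_i\le a_{i+1}$
whenever $n_i=n_{i+1}$.

\begin{Known}[{\cite[Theorem 1]{R2}}]\label{thm:A}
The set $\T_N(\B)$ is a linear basis of $\F_N(\B)$.
\end{Known}

The monomial \eqref{T} has degree
$\sum_i\deg a_i-\sum_{i<j}N(a_i,a_j)+\sum_in_i$. Hence the component of weight
$\lambda$ has the character
\begin{equation}\label{char}
\sum_d\dim\F_{\lambda,d}\,q^d=\frac{q^{d(\lambda)}}{(q)_\lambda},\qquad
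d(\lambda)=-\tfrac12N(\lambda,\lambda).
\end{equation}
Theorem~\ref{thm:A} also shows that for $\B_0\subset\B$ the map
$\F_N(\B_0)\to\F_N(\B)$ is bijective in all weights $\lambda\in\Z_+[\B_0]$.

Let $V_\Lambda$ be the vertex algebra of the lattice $\Lambda=\Z[\B]$ with the
form $-N$. It contains non-zero vectors $v_\alpha$, $\alpha\in\Lambda$, with
$v_0=\one$, and carries Heisenberg operators $\beta(-1)$, linear in
$\beta\in\Lambda$. For $j\ge0$ one has (see \cite[\S4]{R2})
\begin{equation}\label{lat}
v_\alpha\,\pr{N(\alpha,\beta)-j-1}\,v_\beta
=\pm\big(D-\beta(-1)\big)^{(j)}v_{\alpha+\beta}.
\end{equation}

\begin{Known}[{\cite[Theorem 2]{R2}}]\label{thm:B}
The homomorphism $\varphi:\F_N(\B)\to V_\Lambda$ with $\varphi(a)=v_a$ is
injective.
\end{Known}

By \eqref{lat} with $j=0$, the monomial \eqref{T} with all $n_i=0$ is sent to
$\pm v_\lambda$. Since $d(\lambda+\mu)=d(\lambda)+d(\mu)-N(\lambda,\mu)$, formulas
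\eqref{char} and \eqref{lat} give the following.

\begin{Lem}\label{lem:min}
The lowest degree in $\F_\lambda$ is $d(\lambda)$, and $\F_{\lambda,d(\lambda)}$
is a line. If $u$ spans $\F_{\lambda,d(\lambda)}$ and $v$ spans
$\F_{\mu,d(\mu)}$, then $u\pr mv=0$ for $m\ge N(\lambda,\mu)$, and
$u\pr{N(\lambda,\mu)-1}v$ spans $\F_{\lambda+\mu,d(\lambda+\mu)}$.
\end{Lem}

\section{Hall words}\label{sec:hall}

We define \emph{words}, \emph{moves} and linear orders on both by induction on
length. The letters $a\in\B$ are words. A move is a triple $t=(x,y,n)$, where
$x\le y$ are words and $n\in\Z_+$. If $x<y$, the move $t$ \emph{creates} one word
$[x,y]_n$. If $x=y$, it creates the words $[x]_n^r$, $r\ge2$; we also put
$[x]_n^1=x$. Words are formal symbols, but each of them stands for a vertex
monomial in $\B$:
\begin{equation}\label{value}
[x,y]_n\mapsto x\pr ny,\qquad [x]_n^{r+1}\mapsto x\pr{r(n+1)-1}[x]_n^r .
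\end{equation}
Only products with non-negative indices occur here. A word inherits the weight,
length, parity and degree of its monomial. In particular
$\deg[x]_n^r=r\deg x-\binom r2(n+1)$.

Unordered pairs of words are compared by their larger members and, if these
coincide, by their smaller members; we denote this order by $\prec$. Moves are
ordered by their pairs $\{x,y\}$, and moves with the same pair by
\emph{decreasing} $n$. The letters precede all other words. The other words are
ordered by the moves that create them, and words created by the same move are
ordered by $r$.

If $t=(x,y,n)$ creates $h$, then $y<h$. This is clear when $y$ is a letter.
Otherwise $y$ is created by a move $(x',y',n')$ with $y'<y$ by induction, and that
move precedes $t$. It follows that
\begin{equation}\label{later}
\text{every move involving a word comes after the move that creates this word.}
\end{equation}

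We now single out the \emph{Hall words} and define a symmetric integer function
$\nu$ on pairs of them. Two abbreviations are needed. Let $\bar\nu(u,v)$ be the
result of subtracting $1$ (if $u\ne v$) or $2$ (if $u=v$) from $\nu(u,v)$ for as
long as the number is positive. For a move $t=(x,y,n)$ put
\[
\nu_t(u,v)=\begin{cases}
\bar\nu(u,v)&\text{if }\{u,v\}\prec\{x,y\},\\
n+1&\text{if }\{u,v\}=\{x,y\},\\
\nu(u,v)&\text{if }\{u,v\}\succ\{x,y\}.
\end{cases}
\]

\begin{itemize}
\item[H1.] Letters are Hall words, and $\nu(a,b)=N(a,b)$ for $a,b\in\B$.
\item[H2.] A move $t=(x,y,n)$ is \emph{admissible} if $x$ and $y$ are Hall words,
$n<\nu(x,y)$ and, in the case $x=y$, $n+1\equiv\nu(x,x)\bmod 2$. The remaining
Hall words are the words created by admissible moves.
\item[H3.] If $h=[x,y]_n$ is created by an admissible move $t$, then for every
Hall word $u<h$
\[
\nu(u,h)=\nu_t(u,x)+\nu_t(u,y),\qquad
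\nu(h,h)=\nu_t(x,x)+\nu_t(y,y)+2(n+1).
\]
\item[H4.] If $h=[x]_n^r$ is created by an admissible move $t$, then
\[
\nu\big([x]_n^s,h\big)=rs(n+1)-2s\qquad\text{for }1\le s\le r,
\]
and $\nu(u,h)=r\,\nu_t(u,x)$ for every other Hall word $u<h$.
\end{itemize}
The right-hand sides involve only pairs of smaller total length, so the recursion
is well defined. By induction, $\nu(h,h)\equiv p(h)\bmod2$. Denote the set of Hall
words by $\HH$.

A \emph{stage} is an initial segment $\tau$ of the ordered set of admissible moves.
Let $\HH_\tau$ consist of the letters and the words created by the moves in
$\tau$. For $u,v\in\HH_\tau$ put
\[
N_\tau(u,v)=\nu(u,v)-(1+\delta_{u,v})\cdot
\#\{\text{moves in $\tau$ whose pair is }\{u,v\}\}.
\]
The empty stage gives $(\B,N)$, and the set of all admissible moves gives
$(\HH,\bar\nu)$. If $\tau$ consists of the admissible moves that precede an
admissible move $t$, then $N_\tau=\nu_t$ on $\HH_\tau$. By \eqref{value}, every
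vertex monomial in $\HH_\tau$ has a value in $\F_N(\B)$.

\begin{Thm}\label{thm:main}
Let $\B$ and $N$ be arbitrary, and let $\tau$ be a stage. Every set of vertex
monomials in $\HH_\tau$ that is a basis of $\F_{N_\tau}(\HH_\tau)$ is also a basis
of $\F_N(\B)$. In particular, $\T_{N_\tau}(\HH_\tau)$ is a basis of $\F_N(\B)$.
\end{Thm}

The proof occupies \S\ref{sec:elim} and \S\ref{sec:iter}. For the empty stage the
last assertion is Theorem~\ref{thm:A}. At the other end of the chain we have
$\bar\nu\le0$, so all indices in \eqref{T} are negative.

\begin{Cor}\label{cor:strong}
For every $N$ the Hall words strongly generate $\F_N(\B)$, and the normally
ordered monomials $\T_{\bar\nu}(\HH)$ form a basis.
\end{Cor}

\subsubsection*{Examples}
Let $\B=\{a<b\}$, $N(a,a)=N(b,b)=-2$ and $N(a,b)=1$. The only admissible move is
$(a,b,0)$. Thus $\HH=\{a,b,c\}$ with $c=[a,b]_0$, and $\bar\nu(a,b)=0$,
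$\bar\nu(a,c)=\bar\nu(b,c)=-1$, $\bar\nu(h,h)=-2$ for all $h\in\HH$.

Now let $\B=\{a\}$ and $N(a,a)=1$, and write $a^r=[a]_0^r$. Then
$\bar\nu(a,a)=-1$ and $\nu(a^s,a^r)=s(r-2)$ for $s\le r$. The Hall words of
lengths $1,2,3$ are $a,a^2,a^3$. The next ones are as follows.
\[
\begin{array}{c|l|l}
k&\text{Hall words $h$ of length $k$}&\sum_h q^{\deg h-d(ka)}\\ \hline
4&a^4,\ [a,a^3]_0&1+q^2\\[2pt]
5&a^5,\ [a,a^4]_{0,1},\ [a^2,a^3]_{0,1}&1+q^2+q^3+q^4+q^5\\[2pt]
6&a^6,\ [a,a^5]_{0,1,2},\ [a^2,a^4]_{0,1,2,3},\ [a^3]^2_{0,2},
 &1+q^2+q^3+2q^4+q^5\\
 &[a^2,[a,a^3]_0]_{0,1},\ [a,[a,a^4]_1]_0&\qquad{}+3q^6+q^7+2q^8+q^9
\end{array}
\]
Here a list of subscripts denotes one word for each subscript.

\section{Free conformal algebras}\label{sec:conf}

Suppose that the elements of $\B$ are given arbitrary parities, and let
$N_0:\B\times\B\to\Z_+$ be symmetric. The \emph{free conformal algebra} $\fL$ is
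the conformal algebra with generators $\B$ and relations $a\pr nb=0$ for
$n\ge N_0(a,b)$. Define $N$ to be equal to $N_0$, except that
$N(a,a)=N_0(a,a)-1$ when $N_0(a,a)\not\equiv p(a)\bmod 2$. Then
\begin{equation}\label{qtype}
N(a,b)\ge-\delta_{a,b}\qquad\text{for all }a,b\in\B,
\end{equation}
and every $N$ satisfying \eqref{qtype} arises in this way.

By \eqref{qs}, if $a\pr ma=0$ for all $m>n$ and $n\equiv p(a)\bmod2$, then
$a\pr na=0$. So the bounds $N_0$ and $N$ impose the same conditions in a vertex
algebra. Comparing universal properties, we get $U(\fL)=\F_N(\B)$.

\begin{Thm}\label{thm:conf}
Let $\fL$ and $N$ be as above, and fix any linear order on $\HH\times\Z_+$.
\begin{itemize}
\item[\rm(a)] The monomials
\begin{equation}\label{pbw}
h_1(-j_1-1)\cdots h_k(-j_k-1)\one,\qquad (h_1,j_1)\le\dots\le(h_k,j_k),
\end{equation}
in which no pair $(h,j)$ with odd $h$ is repeated, form a basis of $\F_N(\B)$.
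\item[\rm(b)] The elements $D^jh$, for $h\in\HH$ and $j\in\Z_+$, form a basis of
$\fL$.
\end{itemize}
\end{Thm}

\begin{proof}
(a) We first show that $\nu(u,v)\ge-\delta_{u,v}$, by induction on the total
length. Whenever this inequality holds for $\nu(u,v)$, it holds for $\nu_t(u,v)$.
In H3, one of the numbers $\nu_t(u,x)$, $\nu_t(u,y)$ can be negative only if
$u\in\{x,y\}$, and then the other is $n+1\ge1$. Also
$\nu(h,h)\ge-2+2(n+1)\ge0$. In H4 we have $s(r(n+1)-2)\ge0$ because $r\ge2$, and
$\nu_t(u,x)\ge0$ because $u\ne x$.

Therefore $\bar\nu(u,v)=0$ for $u\ne v$, and $\bar\nu(h,h)=-p(h)$. In
$\F_{\bar\nu}(\HH)$ the operators $h(m)$ supercommute, and they kill $\one$ for
$m\ge0$, so the monomials \eqref{pbw} span this algebra. Let $A$ be the free
supercommutative algebra on the symbols $D^jh$, regarded as a commutative vertex
algebra. Its generators obey the bound $\bar\nu$, so there is a homomorphism
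$\F_{\bar\nu}(\HH)\to A$. It takes the monomials \eqref{pbw} to a basis of $A$.
Hence they are a basis of $\F_{\bar\nu}(\HH)$, and by Theorem~\ref{thm:main} they
are a basis of $\F_N(\B)$.

(b) The elements $D^{(j)}h=h(-j-1)\one$ lie in $\fL$ by \eqref{value}, and they are
linearly independent by (a). Extend them to an ordered homogeneous basis of $\fL$.
The PBW monomials in this basis are linearly independent in $U(\fL)=\F_N(\B)$. By
(a), those that involve only the elements $D^{(j)}h$ already span $\F_N(\B)$. So
no element was added.
\end{proof}

\section{Donaldson--Thomas invariants and Kac polynomials}\label{sec:DT}

Write $\Exp\big(\sum c_{\lambda,d}\,q^dz^\lambda\big)
=\prod(1-q^dz^\lambda)^{-c_{\lambda,d}}$. If $N$ satisfies \eqref{qtype}, we can
compute the supercharacter of $\F_N(\B)$ both from \eqref{char} and from
Theorem~\ref{thm:conf}(a). This gives
\begin{equation}\label{exp}
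\sum_{\lambda}\frac{(-q^{1/2})^{-N(\lambda,\lambda)}}{(q)_\lambda}\,z^\lambda
=\Exp\Big(\frac1{1-q}\sum_{h\in\HH}(-1)^{p(h)}q^{\deg h}z^{\wt h}\Big).
\end{equation}

Let $Q$ be a finite quiver with vertex set $I$ and $a_{ij}$ arrows from $i$ to
$j$. Suppose first that $a_{ij}=a_{ji}$, and take $\B=I$ and
$N(i,j)=a_{ij}-\delta_{i,j}$. The refined Donaldson--Thomas invariants
$\Omega_\lambda(q)$ of Kontsevich and Soibelman \cite{KS}, normalized as in
\cite{DM}, are defined by equating the left-hand side of \eqref{exp} to
\[
\Exp\Big(\frac1{1-q}\sum_{\lambda\ne0}
(-1)^{N(\lambda,\lambda)}\,\Omega_\lambda(q^{-1})\,z^\lambda\Big).
\]

\begin{Cor}\label{cor:DT}
For every symmetric quiver and every dimension vector $\lambda\neq0$,
\[
\Omega_\lambda(q)=\sum_{h\in\HH,\ \wt h=\lambda}q^{-\deg h}.
\]
\end{Cor}

The table in \S\ref{sec:hall} is the case of one vertex with two loops.

Now drop the symmetry and assume instead that $a_{ii}\ge1$ for all $i$. The Kac
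polynomial $A_\alpha(q)$ counts the isomorphism classes of absolutely
indecomposable representations of $Q$ of dimension $\alpha$ over $\mathbb F_q$.
Put
\[
\B=I\times\{1,2,\dots\},\qquad
N\big((i,r),(j,s)\big)=(a_{ij}+a_{ji}-2\delta_{i,j})\min(r,s),
\]
and define the additive map $\dim:\Z_+[\B]\to\Z_+[I]$ by $\dim(i,r)=r\cdot i$.
Then $N\ge0$ and all generators are even. Hua's formula \cite{Hua}, in the form
given in \cite[\S5]{Moz}, reads
\[
\sum_{\lambda\in\Z_+[\B]}\frac{q^{N(\lambda,\lambda)/2}}{(q^{-1})_\lambda}\,
z^{\dim\lambda}=\Exp\Big(\frac1{q-1}\sum_{\alpha\neq0} A_\alpha(q)\,z^\alpha\Big).
\]
Mozgovoy \cite{Moz} combined it with Efimov's theorem to prove that the
coefficients of $A_\alpha$ are non-negative for these quivers. Combining it
instead with \eqref{exp}, with $q^{-1}$ in place of $q$, we find what they count.

\begin{Cor}\label{cor:kac}
If $Q$ has a loop at every vertex, then
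\[
A_\alpha(q)=\sum_{h\in\HH,\ \dim\wt h=\alpha}q^{1-\deg h}.
\]
\end{Cor}

For example, take one vertex with two loops, and call the letters $b_1<b_2<\cdots$.
The Hall words of dimension $3$ are $b_3$, $[b_1,b_2]_{0,1}$,
$[b_1,[b_1]^2_1]_{0,1}$ and $[b_1]^3_1$. They give
$A_3(q)=q^4+q^5+q^6+q^7+q^8+q^{10}$.

\begin{Rem}
To test whether a word is a Hall word, one needs $\nu$ only on pairs of its
subwords, and each value is obtained from at most two earlier ones. So the test
takes polynomial time. Corollaries~\ref{cor:DT} and~\ref{cor:kac} thus count,
without signs or division, labelled trees that can be recognized efficiently.
\end{Rem}

\section{Locality bounds of mixed sign}\label{sec:mixed}

Theorem~\ref{thm:main} holds for all $N$, and one would like the same for
Theorem~\ref{thm:conf}(a). This is false for every choice of homogeneous
generators.

\begin{Prop}\label{prop:sharp}
Suppose that $\F_N(\B)$ has a basis of the form \eqref{pbw}, with $\HH$ replaced
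by some set $S$ of elements that are homogeneous in weight and degree. Then $N$
satisfies \eqref{qtype}.
\end{Prop}

\begin{proof}
Looking at weight $a$ and degree $\deg a$, we see that $S$ contains a multiple of
each $a\in\B$. Hence the basis has an element of weight $a+b$ and degree
$\deg a+\deg b$ for $a\ne b$, and an element of weight $2a$ and degree
$2\deg a+1$. But the lowest degree in weight $a+b$ is $\deg a+\deg b-N(a,b)$.
\end{proof}

One may still ask for a minimal set of strong generators. As usual
(cf.\ \cite{Li}), this amounts to finding a homogeneous basis of $\F_+/C_1$. Here
$\F_+=\bigoplus_{\lambda\ne0}\F_\lambda$, and $C_1$ is spanned by the elements $Du$
and $u\pr mv$ with $u,v\in\F_+$ and $m<0$.

\begin{Prop}\label{prop:hard}
For $\lambda\ne0$, the line $\F_{\lambda,d(\lambda)}$ lies in $C_1$ if and only if
$\lambda=\mu+\mu'$ for some non-zero $\mu,\mu'\in\Z_+[\B]$ with $N(\mu,\mu')\le0$.
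For a finite set $\B$ and $\lambda=\sum_{a\in\B}a$, it is NP-complete to decide
this from the matrix $N$.
\end{Prop}

\begin{proof}
Homogeneous elements $Du\in\F_\lambda$ have degree greater than $d(\lambda)$. If
$u$ and $v$ are homogeneous of weights $\mu$ and $\mu'$, and $m<0$, then
$\deg u\pr mv\ge d(\mu)+d(\mu')=d(\lambda)+N(\mu,\mu')$. So the condition is
necessary. It is sufficient by Lemma~\ref{lem:min}.

The problem is clearly in NP. Take an instance of the subset sum problem, that is,
positive integers $w_1,\dots,w_k$ and a target $0<T<\sum w_i$. Put $w_{k+1}=-T$,
$w_{k+2}=T-\sum_{i\le k}w_i$ and $N(a_i,a_j)=-w_iw_j$ for $1\le i,j\le k+2$. For
$\mu=\sum_{i\in J}a_i$ we have $N(\mu,\lambda-\mu)=(\sum_{i\in J}w_i)^2$. A proper
non-empty set $J$ with zero sum must contain exactly one of $k+1$ and $k+2$. So
such a $J$ exists if and only if the instance has a solution.
\end{proof}

Thus, unless $\mathrm{NP}=\mathrm{coNP}$, no homogeneous basis of $\F_+/C_1$ can
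be indexed, for all $N$, by objects of polynomial size whose validity, weight and
degree are checked in polynomial time.

The Hall words themselves may be redundant when \eqref{qtype} fails. Let $a<b<c$,
$N(a,b)=1$, $N(a,c)=2$ and $N(b,c)=-1$. Then $[c,[a,b]_0]_0$ is a Hall word of the
lowest degree in its weight, and it lies in $C_1$ because $N(b,a+c)=0$.

\section{Proof of Theorem \ref{thm:main}, part I}\label{sec:elim}

In this section we carry out a single move. Let $\G=\F_M(\C)$ be any free vertex
algebra, let $x,y\in\C$, and put $e=M(x,y)$. We enlarge $\C$ to a set $\C'$, attach
to each $c\in\C'$ a vertex monomial $\sigma(c)$ in $\C$, with $\sigma(c)=c$ for
$c\in\C$, and define a symmetric function $\kappa$ on $\C'\times\C'$.

\smallskip\noindent
\emph{Case I: $x\ne y$.} Add one generator $w$, with $\sigma(w)=x\pr{e-1}y$. Put
$\kappa(x,y)=\kappa(y,x)=1$.

\smallskip\noindent
\emph{Case II: $x=y$.} Add generators $x^{[r]}$ for $r\ge2$, with $x^{[1]}=x$ and
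$\sigma(x^{[r+1]})=x\pr{re-1}\sigma(x^{[r]})$. Put
$\kappa(x^{[r]},x^{[s]})=2\min(r,s)$ for $r,s\ge1$.

\smallskip\noindent
All other values of $\kappa$ are $0$. Let $\wt c\in\Z_+[\C]$ be the weight of
$\sigma(c)$, and define
\begin{equation}\label{Mprime}
M'(c,c')=M(\wt c,\wt c')-\kappa(c,c').
\end{equation}
We identify $c\in\C'$ with the value of $\sigma(c)$ in $\G$. By
Lemma~\ref{lem:min} it spans the lowest component of its weight, so that
\begin{equation}\label{low}
\deg c=-\tfrac12M(\wt c,\wt c),\qquad
c\pr mc'=0\quad\text{for }m\ge M(\wt c,\wt c').
\end{equation}

Define the \emph{depth} of $c\in\C'$ to be $\binom{|\wt c|}2$, and the depth of a
vertex monomial in $\C'$ to be the sum of the depths of the generators occurring
in it, counted with multiplicity. Let $\G^l$ be the span of the values of the
monomials of depth at least $l$. Then $\G=\G^0\supset\G^1\supset\cdots$ are graded
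subspaces, and $\G^l\,\pr m\,\G^{l'}\subset\G^{l+l'}$. The filtration is finite in
every weight. Therefore $\gr\G=\bigoplus_l\G^l/\G^{l+1}$ is a vertex algebra with
the same character as $\G$. It is generated by the classes $\bar c$, $c\in\C'$,
where $\bar c$ is taken in the component whose number is the depth of $c$.

\begin{Prop}\label{prop:elim}
There is an isomorphism $\psi:\F_{M'}(\C')\to\gr\G$ with $\psi(c)=\bar c$.
\end{Prop}

We need two lemmas. The first is a form of the quasi-particle relations of
\cite{FS,Geo}.

\begin{Lem}\label{lem:qp}
In Case II, let $r,s\ge1$ and $m\ge rse-2\min(r,s)$. Then
$x^{[r]}\pr mx^{[s]}\in\G^{l+1}$, where $l=\binom r2+\binom s2$.
\end{Lem}

\begin{proof}
Put $k=r+s$ and $g=\min(r,s)$, and write $m=rse-j-1$, so that $j<2g$. By
\eqref{low} we may assume that $j\ge0$. Set $x^{[0]}=\one$ and
\[
u_i=x^{[i]}\,\pr{i(k-i)e-j-1}\,x^{[k-i]},\qquad 0\le i\le k.
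\]
The element in question is $u_r$. Apply the embedding $\varphi$ of
Theorem~\ref{thm:B} to $\G$. By \eqref{lat} we have $\varphi(x^{[i]})=\pm v_{ix}$,
and by \eqref{lat} again
\[
\varphi(u_i)=\pm P(i),\qquad\text{where }
P(T)=\big(D-(k-T)\,x(-1)\big)^{(j)}v_{kx}.
\]
Here $P$ is a vector-valued polynomial in $T$ of degree at most $j<2g$. The set
\[
J=\{0,\dots,g-1\}\cup\{k-g+1,\dots,k\}
\]
has $2g$ elements, so by Lagrange interpolation $P(r)$ is a linear combination of
the $P(i)$, $i\in J$. As $\varphi$ is injective, $u_r$ is a linear combination of
the $u_i$, $i\in J$. For $i\in J$ we have $i(k-i)<rs$, and hence the depth of
$u_i$ is
\[
\binom i2+\binom{k-i}2=\binom k2-i(k-i)>\binom k2-rs=l.\qedhere
\]
\end{proof}

The second lemma consists of two classical identities, the latter due to
P.~Hall \cite{PH}. For a partition $\pi$ let $\pi'$ be its conjugate, and let
$m_r(\pi)=\pi'_r-\pi'_{r+1}$ be the number of its parts equal to $r$.

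\begin{Lem}\label{lem:q}
For $m,n,k\in\Z_+$,
\[
\sum_{j=0}^{\min(m,n)}\frac{q^{(m-j)(n-j)}}{(q)_j(q)_{m-j}(q)_{n-j}}
=\frac1{(q)_m(q)_n},\qquad
\sum_{|\pi|=k}\frac{q^{\sum_i\pi'_i(\pi'_i-1)}}{\prod_r(q)_{m_r(\pi)}}
=\frac1{(q)_k}.
\]
\end{Lem}

\begin{proof}
Let $q^{-1}$ be a prime power. The $j$-th term of the first sum, multiplied by
$(q)_m(q)_n$, is the proportion of matrices of rank $j$ among all $m\times n$
matrices over the field with $q^{-1}$ elements. This proves the first identity for
infinitely many $q$, hence identically.

The series $q^k/(q)_k$ enumerates partitions with exactly $k$ parts. Sort them by
the sides $\pi'_1\ge\pi'_2\ge\cdots$ of their successive Durfee squares, which add
up to $k$. To the right of the first square lies a partition with at most $\pi'_1$
parts. To the right of the $i$-th square, $i\ge2$, lies a partition that fits into
a $\pi'_i\times(\pi'_{i-1}-\pi'_i)$ rectangle. So $\pi$ contributes
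$q^{\sum_i(\pi'_i)^2}/\prod_r(q)_{m_r(\pi)}$. Dividing by $q^k$ gives the second
identity.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:elim}]
Since $\kappa(c,c)$ is even, $\bar c$ has parity $M'(c,c)\bmod 2$. We claim that
$\bar c\pr m\bar c'=0$ for $m\ge M'(c,c')$. If $\kappa(c,c')=0$, this follows from
\eqref{low}. In Case II the remaining pairs are covered by Lemma~\ref{lem:qp}. In
Case I we have $x\pr{e-1}y=w\in\G^1$, so $\bar x\pr m\bar y=0$ for $m\ge e-1$; by
\eqref{qs} the same holds for $\bar y\pr m\bar x$. Thus $\psi$ exists, and it is
surjective.

Regrade $\F_{M'}(\C')$ by giving each generator the weight in $\Z_+[\C]$ and the
degree that it has in $\G$. Then $\psi$ is homogeneous, and it suffices to show
that in each weight $\lambda\in\Z_+[\C]$ the character of $\F_{M'}(\C')$ equals
that of $\G$, namely $q^{d(\lambda)}/(q)_\lambda$ with
$d(\lambda)=-\frac12M(\lambda,\lambda)$.

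Let $\lambda'=c_1+\dots+c_k\in\Z_+[\C']$ satisfy $\sum\wt c_i=\lambda$. By
\eqref{Mprime} and \eqref{low},
\[
\sum_i\deg c_i-\sum_{i<j}M'(c_i,c_j)=d(\lambda)+K(\lambda'),\qquad
K(\lambda')=\sum_{i<j}\kappa(c_i,c_j).
\]
So, by Theorem~\ref{thm:A}, the monomials in $c_1,\dots,c_k$ span a space with
character $q^{d(\lambda)+K(\lambda')}/(q)_{\lambda'}$. It remains to check that
\[
\sum_{\lambda'}\frac{q^{K(\lambda')}}{(q)_{\lambda'}}=\frac1{(q)_\lambda}.
\]
The generators in $\C\setminus\{x,y\}$ contribute the same factor to both sides.
In Case I, $\lambda'$ is determined by the multiplicity $j$ of $w$. The
multiplicities of $x$ and $y$ are then $\lambda_x-j$ and $\lambda_y-j$, and
$K(\lambda')=(\lambda_x-j)(\lambda_y-j)$. In Case II, $\lambda'$ is determined by
the partition $\pi$ of $\lambda_x$ in which $m_r(\pi)$ is the multiplicity of
$x^{[r]}$, and
\[
K(\lambda')=\sum_{i<j}2\min(\pi_i,\pi_j)=\sum_i\pi'_i(\pi'_i-1).
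\]
In both cases the required identity is given by Lemma~\ref{lem:q}.
\end{proof}

\begin{Cor}\label{cor:lift}
Let $\lambda\in\Z_+[\C]$, and let $S$ be a set of vertex monomials in $\C'$ that is
a basis of the part of $\F_{M'}(\C')$ of weight $\lambda$. Then the monomials
obtained from $S$ by substituting $\sigma(c)$ for each $c$ form a basis of
$\G_\lambda$.
\end{Cor}

\begin{proof}
If $u\in S$ has depth $l$, then its value in $\G$ lies in $\G^l$, and the class of
this value in $\G^l/\G^{l+1}$ is $\psi(u)$. These classes form a basis of
$\gr\G_\lambda$, and the filtration of $\G_\lambda$ is finite.
\end{proof}

\section{Proof of Theorem \ref{thm:main}, part II}\label{sec:iter}

Vertex monomials are homogeneous, so we may work in a fixed weight
$\lambda\in\Z_+[\B]$. If $\C$ is a set of words and $M$ is a locality bound on
$\C$, let $\F_M(\C)[\lambda]$ be the span of the monomials in $\C$ whose weight in
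$\Z_+[\B]$ is $\lambda$. Call a Hall word $h$ \emph{relevant} if
$\lambda-\wt h\in\Z_+[\B]$. By the observation following \eqref{char}, the space
$\F_M(\C)[\lambda]$ does not change when we delete the irrelevant Hall words from
$\C$.

\paragraph{Step 1.}
There are finitely many relevant words. This follows by induction on length: there
are finitely many relevant letters, each pair of Hall words has finitely many
admissible moves, and each move creates finitely many words of a given length.
Hence only finitely many moves $(x,y,n)\in\tau$ have both $x$ and $y$ relevant.
Denote them by $t_1<\dots<t_m$.

Let $\C_0$ be the set of relevant letters and $M_0$ the restriction of $N$ to it.
For $1\le i\le m$ let $(\C_i,M_i)$ be the restriction to relevant words of
$(\HH_{\tau_i},N_{\tau_i})$, where $\tau_i=\{t\in\tau\mid t\le t_i\}$. A move of
$\tau$ other than $t_1,\dots,t_m$ creates no relevant word and does not change the
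locality bound of a pair of relevant words. Therefore $(\C_m,M_m)$ is the
restriction of $(\HH_\tau,N_\tau)$. For the same reason, $(\C_{i-1},M_{i-1})$ is
the restriction of the data of the stage $\{t\in\tau\mid t<t_i\}$. In particular,
$M_{i-1}=\nu_{t_i}$ on $\C_{i-1}$.

\paragraph{Step 2.}
Let $t_i=(x,y,n)$. By \eqref{later} we have $x,y\in\C_{i-1}$, and by Step 1
$M_{i-1}(x,y)=n+1$. Apply the construction of \S\ref{sec:elim} to
$(\C,M)=(\C_{i-1},M_{i-1})$ and to $x,y$, so that $e=n+1$. Identify $w$ with
$[x,y]_n$ and $x^{[r]}$ with $[x]_n^r$. Under this identification $\sigma$ is the
substitution \eqref{value}, and $\C_i$ is the set of relevant words in $\C'$.

We claim that $M_i=M'$ on $\C_i$. On $\C_{i-1}$, both functions are obtained from
$M_{i-1}$ by lowering the value at $\{x,y\}$ by $1+\delta_{x,y}$. Now let $h$ be
created by $t_i$, and let $u\in\C_i$ with $u\le h$. By \eqref{later}, no move in
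$\tau_i$ involves $h$, so $M_i(u,h)=\nu(u,h)$. Since $M_{i-1}=\nu_{t_i}$, the
formulas H3 and H4 for $\nu(u,h)$ are exactly \eqref{Mprime} in Cases I and II.
This proves the claim, and shows that
\[
\F_{M_i}(\C_i)[\lambda]=\F_{M'}(\C')[\lambda].
\]

\paragraph{Step 3.}
Let $S$ be a set of vertex monomials that is a basis of
$\F_{N_\tau}(\HH_\tau)[\lambda]=\F_{M_m}(\C_m)[\lambda]$. By Step 2 and
Corollary~\ref{cor:lift}, expanding the words created by $t_i$ according to
\eqref{value} turns a monomial basis of $\F_{M_i}(\C_i)[\lambda]$ into a monomial
basis of $\F_{M_{i-1}}(\C_{i-1})[\lambda]$. Do this for $i=m,m-1,\dots,1$. At the
end every word has been expanded into letters, and $S$ has become a basis of
$\F_{M_0}(\C_0)[\lambda]=\F_N(\B)_\lambda$.

This proves the first assertion of Theorem~\ref{thm:main}. The second follows from
it and from Theorem~\ref{thm:A}, applied to $\F_{N_\tau}(\HH_\tau)$. \qed

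\end{document}
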